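\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}
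\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ash}{\operatorname{arcsinh}}

\title{Closed maxfaces in curved spacetimes and their singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop a gluing method for maximal surfaces with singularities (maxfaces)
in arbitrary Lorentzian $3$-manifolds, where there is no Weierstrass
representation. Let $S$ be a closed maximal surface whose Jacobi fields come
from Killing fields. Then every neighborhood of $S$ contains a closed maxface
with singularities if and only if $S$ is unstable. In the unstable case, two
copies of $S$ can be joined by any large number of catenoidal necks, without any
symmetry assumption. In particular, de Sitter space contains closed maxfaces of
every large genus. A separate variational argument gives every odd genus from
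five on. We also determine the singularities. Away from the umbilics of $S$,
each neck carries a cuspidal edge in the shape of an astroid, with exactly four
swallowtails, which point in the principal directions of $S$.
\end{abstract}

\maketitle

\section{Introduction}

A spacelike surface in a Lorentzian $3$-manifold is maximal if its mean
curvature vanishes. Locally, such surfaces behave much like minimal surfaces.
Globally they are rare: the complete ones in Minkowski space are
planes~\cite{CY}, and the closed ones in de Sitter space are totally geodesic
spheres. A rich theory appears only when singularities are admitted. Umehara and
Yamada~\cite{UY} identified the natural class in Minkowski space, and their
notion makes sense in any Lorentzian $3$-manifold $(N,h)$.

\begin{definition}
A smooth map $X$ from a connected Riemann surface to $N$ is a \emph{maxface} if
it is harmonic, it is an immersion somewhere, and in local complex coordinates
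$h(X_\zeta,X_\zeta)=0$ and $X_\zeta\neq0$. It is \emph{closed} if the Riemann
surface is compact.
\end{definition}

Where $h(X_\zeta,X_{\bar\zeta})>0$, a maxface is a maximal immersion. At the
remaining points, called \emph{singular}, the image of $dX$ is a null line.

The flat theory is well developed. Cone-like singularities were studied by
Kobayashi~\cite{Ko} and by Fern\'andez, L\'opez and Souam~\cite{FLS}. Complete
maxfaces of positive genus were found in~\cite{KY,FRUYY}. Chen, Dhochak, Kumar
and Mohanty~\cite{CDKM} used Traizet's node-opening~\cite{Tr} to join planes by
small Lorentzian catenoids, and showed that a generic neck has four swallowtails.
More recent work treats infinitely many ends~\cite{Dh}, many singular
curves~\cite{BBKP} and approximation~\cite{Sa}. All of these results rest on the
Weierstrass representation.

Much less is known in curved spacetimes. Closed maxfaces exist in flat Lorentzian
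tori~\cite{FRUYY}, and the conformal Gauss maps of the Willmore tori of Babich
and Bobenko~\cite{BB} give examples of genus one in de Sitter space. We know of
no construction of higher genus examples in de Sitter space, that is, of no
counterpart to Lawson's minimal surfaces in the sphere~\cite{La}. Nor do we know
of a global existence theorem in a general spacetime.

The obvious tool would be gluing by PDE methods. As pointed out
in~\cite{CDKM}, the singularities stand in its way. A neck is neither immersed
nor a graph, the maximal surface equation degenerates at its waist, and the cone
point of the catenoid breaks up under perturbation. On a closed surface there is
a second difficulty. The sizes of the necks are determined by their positions,
so the only large parameter is the number of necks, and all of them must be
balanced at once.

\medskip

In this paper we overcome both difficulties, and obtain a necessary and
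sufficient condition for closed singular maxfaces to exist near a nondegenerate
maximal surface. For the first difficulty, we use that the harmonic map equation
is elliptic whatever the signature of the target, also at singular points. One
application of the Implicit Function Theorem on a fixed annulus then replaces
each neck by a nonlocal boundary condition for two spacelike graphs. For the
second, we place the necks so that they stabilize $S$ with the least total
cross-section, and show that this minimum survives the passage to the nonlinear
problem. The construction is precise enough to give the shape of the singular
curves.

Several ideas come from Riemannian geometry. Doubling goes back to Kapouleas and
Yang~\cite{KaY}. Our function $\varphi$ in Section~\ref{sec:config} is a
regularized version of the linearized doubling solutions of
Kapouleas~\cite{Ka} and Kapouleas--McGrath~\cite{KM}. The closest earlier result
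is that of Chu and Stern~\cite{CS}. They minimize an interaction energy over the
positions of the necks, and double minimal surfaces of index one in generic
Riemannian metrics. We take from them the idea of minimizing over positions, but
need no condition on the index and no genericity of the minimizer. Optimizing
holes under a spectral constraint is in the spirit of~\cite{KKMS}. We also use
matching of Cauchy data as in~\cite{MP}, and the usual variational
Lyapunov--Schmidt reduction, as in~\cite{dPFM}.

The results are stated in Section~\ref{sec:main}, and de Sitter space is treated
in Section~\ref{sec:examples}. Section~\ref{sec:data} sets up the construction
and Section~\ref{sec:sing} analyzes the singularities. The applications of the
Implicit Function Theorem to the necks and the sheets are carried out in
Appendix~\ref{sec:ift}.

\section{Main results}\label{sec:main}

\subsection{Gluing construction}

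Let $(N,h)$ be a smooth Lorentzian $3$-manifold. Let $S\subset N$ be a closed,
connected, oriented maximal surface of genus $\gamma$, with a unit normal field.
In normal coordinates around $S$,
\[
 h=-dt^2+g_t,\qquad g_t=g+2tA+O(t^2),\qquad \operatorname{tr}_gA=0 .
\]
The area of a spacelike graph $t=u$ has an $L^2$-gradient $\cH(u)$, whose
linearization at $0$ is the Jacobi operator
\[
 L=\Delta+V,\qquad V=-|A|^2-\operatorname{Ric}(\partial_t,\partial_t).
\]

\begin{definition}
$S$ is \emph{unstable} if $\int Vw^2>\int|\nabla w|^2$ for some function $w$. It
is \emph{rigid} if every element of $\ker L$ is the normal component of a Killing
field defined near $S$. This includes the case $\ker L=0$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $S$ be rigid. If $S$ is not unstable, then some neighborhood of $S$ contains
no closed maxface with a singular point. If $S$ is unstable, then there are
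$c,C>0$ such that for every sufficiently large $n$ there is a closed maxface
$M_n$ of genus $2\gamma+n-1$ with the following properties.
\begin{itemize}
\item $M_n$ lies in $\{|t|\le e^{-cn}\}$. It consists of two disjoint spacelike
graphs over the complement of $n$ disks, centered at points $p_1,\dots,p_n$,
joined by $n$ necks.
\item The necks have sizes $\tau_i\in[e^{-Cn},e^{-cn}]$. Rescaled by $1/\tau_i$,
they converge to the Lorentzian catenoid as $n\to\infty$, uniformly in $i$.
\item The area of $M_n$ is $2|S|+(\pi+o(1))\sum\tau_i^2$.
\end{itemize}
\end{theorem}

De Sitter space is $\mathbb S^3_1=\{(x,t)\in\RR^3\times\RR:|x|^2-t^2=1\}$.

\begin{theorem}\label{thm:dS}
De Sitter space contains closed maxfaces of every sufficiently large genus, and
of every odd genus at least $5$. For odd genus, they can be chosen to be embedded
except at finitely many cone-like singularities.
\end{theorem}

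\subsection{Singularities}

Near $p_i$ we use coordinates $(z,t)$, where $z$ is the isothermal coordinate on
$S$ fixed in Section~\ref{sec:data}. We rotate it so that
$A_{p_i}(z,z)=a_i\re z^2$. Thus $\pm a_i$ are the principal curvatures at $p_i$.

\begin{theorem}\label{thm:sing}
There is $\delta>0$ such that the following holds for large $n$.
\begin{itemize}
\item $M_n$ is a front. Its singular set consists of $n$ closed curves of
nondegenerate singular points, one on each neck.
\item Up to a translation, the image of the $i$-th singular curve is
\begin{equation}\label{eq:astroid}
 (z,t)=\tau_i^2\Big[a_i\big(\cos^3\theta-\ii\sin^3\theta,\
 \tfrac34\cos2\theta\big)+o(e^{-\delta n})\Big].
\end{equation}
\item If $|a_i|\ge e^{-\delta n}$, this curve has exactly four swallowtails, and
its other points are cuspidal edges. The swallowtails occur at parameters
$\theta$ tending to the multiples of $\pi/2$.
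\item If $A$ has exactly $m$ zeros, all nondegenerate, then the previous item
applies to all but at most $m$ necks.
\end{itemize}
\end{theorem}

\begin{remark}
The lower bound on $n$ is not explicit. So Theorem~\ref{thm:dS} leaves open genus
$3$ and finitely many even genera. We also do not classify the singularities on
necks exponentially close to an umbilic.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Bouncing spacetimes}

Let $(S,g)$ be any closed oriented surface and $h=-dt^2+f(t)^2g$, with $f(0)=1$,
$f'(0)=0$ and $f''(0)>0$. Then $V=2f''(0)$, so the slice $t=0$ is unstable. It
has $\ker L=0$ unless $V$ is an eigenvalue of $-\Delta$. An unstable maximal
surface with $\ker L=0$ persists under small changes of $h$. Hence
Theorem~\ref{thm:main} applies to an open set of spacetimes of every spatial
genus.

On a torus, take $g_t=f_1(t)^2dx^2+f_2(t)^2dy^2$ with $f_1(0)=f_2(0)=1$ and
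$f_1'(0)=-f_2'(0)\ne0$. Suppose that $V=(f_1f_2)''(0)$ is positive and is not an
eigenvalue of $-\Delta$. There are no umbilics, so $M_n$ has genus $n+1$ and
exactly $4n$ swallowtails.

\subsection{De Sitter space}

The equator $t=0$ of $\mathbb S^3_1$ has $L=\Delta+2$. It is unstable, and it is
rigid because the linear functions are the normal components of boosts. So
Theorem~\ref{thm:main} gives every large genus. The following proposition
completes the proof of Theorem~\ref{thm:dS}. It does not use gluing, and it has
no Riemannian analogue of the same form: a minimal graph cannot be pinned at a
point, while a maximal graph can.

\begin{proposition}
Let $j\ge2$, and let $P\subset\mathbb S^2$ consist of the two poles and $2j$
equally spaced points on the great circle between them. There is a closed maxface
of genus $2j+1$ in $\mathbb S^3_1$ which is embedded except for cone-like
singularities at the points $(p,0)$, $p\in P$.
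\end{proposition}

\begin{proof}
With $t=\tan\eta$, the metric is $\sec^2\eta\,(-d\eta^2+g_{\mathbb S^2})$. We
maximize the area
\[
 \int_{\mathbb S^2}\sec^2\eta\,\sqrt{1-|\nabla\eta|^2}
\]
among $1$-Lipschitz functions $\eta$ that vanish on $P$. Since
$\max\dist(\cdot,P)<\pi/2$, this is a compact class of functions with values in
$(-\pi/2,\pi/2)$. The area is upper semicontinuous, being concave in
$\nabla\eta$. So the maximizers form a nonempty compact set. It does not contain
$0$, because the equator is unstable and $P$ has zero capacity.

The areas of $\max(\eta,\eta')$ and $\min(\eta,\eta')$ add up to those of $\eta$
and $\eta'$. Hence the maximizer $\eta$ with the largest integral lies above all
the others. In particular $\eta\ge-\eta$, and $\eta$ has all the symmetries of
$P$.

Bartnik~\cite{Ba} proved that a locally area maximizing, weakly spacelike
hypersurface is smooth, spacelike and maximal, except along null geodesics which
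lie in it and have no endpoint in it. Over $\mathbb S^2\setminus P$, such a
geodesic would run between two points of $P$. This is impossible, since $\eta$ is
strictly monotone along it. So the graph $M^+$ over $\mathbb S^2\setminus P$ is a
smooth maximal surface, and $t>0$ on it by the strong maximum principle.

In a conformal parameter, the position vector satisfies
$\Delta X=-\langle\nabla X,\nabla X\rangle X$, where
$\langle\nabla X,\nabla X\rangle$ is twice the area density. Thus $t$ is positive
and superharmonic, and it tends to $0$ at the end over $p\in P$. This end is
therefore not a punctured disk. It is an annulus $0<s\le s_0$, and $X\to(p,0)$
as $s\to0$. The area is finite, so testing the equation for $t$ with a cutoff
times $(t-\varepsilon)_+$ gives $\nabla t\in L^2$. Then also $\nabla x\in L^2$.

The component $Y$ of $X$ orthogonal to $(p,0)$ is a chart of $\mathbb S^3_1$. Its
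odd extension across $s=0$ is a continuous $H^1$ weak solution of
$\Delta Y=-\langle\nabla X,\nabla X\rangle Y$. Continuous weak solutions of such
systems, with quadratic growth in the gradient, are smooth~\cite[Ch.~8]{LU}.
Hopf's lemma gives $t_s>0$ at $s=0$. So $X$ extends as a maxface, by the point
reflection $(x,t)\mapsto(2\langle x,p\rangle p-x,-t)$. This is the de Sitter
version of the reflection at cone points in~\cite{Ko,FLS}.

The half-turn about each $p\in P$ preserves $P$. Hence all these reflections map
$M^+$ to the same surface $M^-$, the graph of $-\eta$. The two graphs are
disjoint. With opposite orientations, they glue along $2j+2$ circles to a closed
maxface of genus $2j+1$.
\end{proof}

\section{Initial data}\label{sec:data}

From now on $n$ is large, and $c,C$ are positive constants independent of $n$ and
of the positions of the necks. The letter $\Lambda$ denotes \emph{any factor
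bounded by $\exp(Cn^{2/3})$}, and may change from line to line. Such factors are
harmless, because the errors will be exponentially small. We fix a H\"older
exponent $\alpha\in(0,1)$, write $\ee=e^{\ii\theta}$, and identify $\CC$ with
$\RR^2$.

To each unit tangent vector of $S$ we attach an isothermal coordinate $z$,
centered at its base point, with
\[
 g=e^{2\omega}|dz|^2,\qquad \omega=O(|z|^2).
\]
We take the standard coordinate of a conformal metric of constant curvature,
corrected by a quadratic polynomial. It depends smoothly on the vector and
rotates with it. Our constructions are equivariant under rotations, so only the
base point matters.

\subsection{The necks}\label{sec:necks}

In $\CC\times\RR$ with $h_0=|dz|^2-dt^2$, the Lorentzian catenoid is
\[
 X_0(\zeta)=(\sinh s\;\ee,\ s),\qquad \zeta=s+\ii\theta .
\]
Its sheets are the graphs $t=\pm\ash|z|$. An infinitesimal deformation
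$(\delta z,\delta t)$ through maxfaces displaces them vertically by
\[
 v=\delta t-\re(\bar\ee\,\delta z)/\cosh s .
\]
This function is smooth across $s=0$. On each sheet it solves the linearized
equation $\dv(\ba\nabla v)=0$, where $\ba\ge I$ has radial eigenvalue
$|\coth s|^3$ and angular eigenvalue $|\coth s|$. In terms of $\zeta$,
\begin{equation}\label{eq:jacobi}
 (\coth^2s\;v_s)_s+\coth^2s\;v_{\theta\theta}=0 .
\end{equation}
The smooth solutions are spanned by the real and imaginary parts of
\[
 e^{k\zeta}(k\tanh s-1)\quad(|k|\ge2),\qquad
 1,\quad s-\tanh s,\quad \frac{\ee}{\cosh s},\quad
 \Big(\sinh s-\frac{s}{\cosh s}\Big)\ee .
\]
The last four come from translations, dilations and boosts.

Call a function \emph{even} or \emph{odd} if its values at the two points over
$z$ are equal or opposite. For each Fourier mode $k$ and each parity there is one
profile $v(s)$. Fix large numbers $s_0<s_1<s_2$ and put $R=\sinh s_2$. No profile
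vanishes for $s\ge s_0$, so the Dirichlet problem for~\eqref{eq:jacobi} is
uniquely solvable on $|s|\le s_1$ and on $|s|\le s_2$. The Dirichlet-to-Neumann
multiplier $\cD=\coth^2s\;v'/v$ at $s=s_2$ satisfies
\begin{equation}\label{eq:DN}
 \cD=0\ \ (k=0,\text{ even}),\qquad
 \cD=\frac1{s_2-\tanh s_2}\ \ (k=0,\text{ odd}),\qquad
 \frac{|k|}2\le\cD\le2|k|\ \ (k\neq0),
\end{equation}
with one exception. In the odd modes $k=\pm1$, which move the neck horizontally,
$\cD$ is negative.

The next lemma is the only step of the construction that involves singular
points. It is proved in Appendix~\ref{app:neck}.

\begin{lemma}\label{lem:neck}
Let $h'$ be a metric close to $h_0$ in $C^m$ on a fixed large ball, for a large
fixed $m$. Let $f=(f^+,f^-)$ be functions on $|z|=R$ that are $C^{2,\alpha}$-close
to $f_0=(s_2,-s_2)$. Then there is an annular maxface $\cN(h',f)$ for $h'$,
bounded by the graphs of $f^\pm$, with the following properties.
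\begin{itemize}
\item It is the union of a conformal harmonic map $X$ on $Z=\{|s|\le s_1\}$ and
of two graphs over $\sinh s_0\le|z|\le R$, which agree where they overlap.
\item These pieces are $C^3$ functions of $(h',f)$ with values in $C^{2,\alpha}$.
So is $X|_{\{|s|\le1\}}$ with values in $C^{10}$.
\item $\cN(h_0,f_0)$ is the catenoid, and $\cN$ is equivariant under rotations.
\end{itemize}
\end{lemma}

\subsection{The configurations}\label{sec:config}

Assume that $S$ is unstable. Put
\[
 r=e^{-bn},\qquad K=\exp(n^{2/3}),
\]
where $b>0$ is fixed below. Let $G$ be the symmetric Green function of $\Delta$.
In an isothermal chart, it is $\frac1{2\pi}\log|z-z'|$ plus a smooth function. A
\emph{configuration} is a tuple $P=(p_1,\dots,p_n)$ of distinct points with
\[
 \Phi(P):=\sum_{i\ne j}e^{-2\pi G(p_i,p_j)}<2K .
\]
Its points are at least $c/K$ apart, which is much more than $\sqrt r$. Let $z_i$
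be a coordinate at $p_i$, let $D_i=\{|z_i|\le r\}$, and let $\sigma_i$ be the
measure $d\theta/2\pi$ on $\partial D_i$. For weights $\kappa\in[0,1]^n$, define
\[
 q(w)=\int_S(|\nabla w|^2-Vw^2)+\sum_i\kappa_i\int w^2\,d\sigma_i,\qquad
 \ell_i=\frac{2\pi}{\kappa_i},\qquad \tau_i=2re^{-\ell_i}.
\]
The weight $\kappa_i$ stands for a neck of size $\tau_i$. Indeed, the function
$\varphi=\tau_i\log(2\max(|z_i|,r)/\tau_i)$ solves
$\Delta\varphi=\kappa_i\varphi\,\sigma_i$. We set
\[
 F(P)=\min\Big\{\pi\sum_i\tau_i^2:\ q\ge0\Big\}\in(0,\infty].
\]
This function is lower semicontinuous. Let $F_*$ be its minimum on
$\{\Phi\le K\}$, and put
\[
 \cP=\{\Phi\le K,\ F\le2F_*\},\qquad \cU=\{\Phi<2K,\ F<3F_*\}.
\]

We will often use a standard estimate. The mean of $w$ over a disk or circle of
radius $\rho<1/2$ differs from its mean over $S$ by at most
$C\sqrt{\log(1/\rho)}\,\|\nabla w\|_{L^2}$.

To fix $b$, choose $n$ points at mutual distances at least $cn^{-1/2}$, such that
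the disks $|z_i|\le Cn^{-1/2}$ cover $S$ with bounded overlap. Applying the same
estimate in each disk gives
\[
 \int_Sw^2\le\frac Cn\sum_i\int w^2d\sigma_i+Cb\int_S|\nabla w|^2,
\]
with $C$ independent of $b$. So for small $b$ we have $q\ge0$ when all
$\kappa_i=C_0/n$, with $C_0$ independent of $b$. We fix such a $b$ with
$100b\le2\pi/C_0$. Then $F_*<\infty$, and $\cP$ is compact and nonempty. For
$P\in\cU$, the minimizing weights satisfy
\begin{equation}\label{eq:size}
 \kappa_i\le C/n,\qquad e^{-Cn}\le\tau:=\max_i\tau_i\le r^{100}.
\end{equation}
The lower bound holds because testing $q$ on the first eigenfunction of $L$ gives
$\sum\kappa_i\ge c$.

\begin{proposition}\label{prop:model}
The set $\cU$ is open. For $P\in\cU$ the minimizing $\kappa$ is unique, and there
is a positive function $\varphi$ with
\begin{equation}\label{eq:phi}
 L\varphi=\sum_i\kappa_i\varphi\,\sigma_i,\qquad
 \int\varphi^2d\sigma_i=\tau_i^2\ell_i^2 .
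\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $cn\le\ell_i\le Cn$, and all $\tau_i$ and all values of $\varphi$ lie
between $e^{-C\sqrt n}\tau$ and $e^{C\sqrt n}\tau$.
\item[(ii)] $\varphi=\tau_i\log(2\max(|z_i|,r)/\tau_i)+O(\Lambda\tau r)$ for
$|z_i|\le4r$.
\item[(iii)] Writing $\bar w_i=\int w\,d\sigma_i$, we have for all $w\in H^1(S)$
\[
 \int_S(|\nabla w|^2-Vw^2)+\sum_i(\kappa_i+n^{-3})\bar w_i^2
 \ge\Lambda^{-1}\|w\|_{H^1}^2 .
\]
\item[(iv)] $\tau_i$ and $F$ are smooth in $P$. If the points move with speeds at
most $1$, then $|\dot\tau_i|\le r$ and
\[
 \dot F=-4\pi^2\sum_{i\ne j}\tau_i\tau_j\,\big(G(p_i,p_j)\big)^{\displaystyle\cdot}
 +O(e^{C\sqrt n}\tau^2).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The lowest eigenvalue of $q$ is simple, with a positive Lipschitz eigenfunction
$\varphi$. It is smooth and concave in $\kappa$, and negative at $\kappa=0$. Its
$\kappa_i$-derivative is $\int\varphi^2d\sigma_i/\int\varphi^2>0$. The cost
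$\pi\tau_i^2$ is strictly convex in $\kappa_i$, with derivative
$\tau_i^2\ell_i^2$, which vanishes only at $\kappa_i=0$. So the minimizer is
unique, its lowest eigenvalue is $0$, and all $\kappa_i$ are positive. Lagrange's
rule gives~\eqref{eq:phi} after scaling $\varphi$. Conversely, by convexity, a
positive solution of~\eqref{eq:phi} yields the minimizer.

(i) Put $\varphi_{\max}=\max\varphi$. Since $\sum\kappa_j\le C$, Green's formula
gives
\begin{equation}\label{eq:green}
 \varphi=\sum_j\kappa_j\int G(\cdot,y)\varphi(y)\,d\sigma_j(y)+\psi,\qquad
 \|\psi\|_{C^{1,1/2}}\le C\varphi_{\max}.
\end{equation}
Hence $|\varphi(x)-\varphi(y)|\le C\varphi_{\max}(\dist(x,y)/r)^{1/2}$.
Testing~\eqref{eq:phi} with $1/\varphi$ gives
\[
 \int_S|\nabla\log\varphi|^2=\sum\kappa_i-\int_SV\le C .
\]
As $\Delta\varphi\ge-C\varphi$, we have $\varphi_{\max}\le C\int\varphi$. So
$\varphi\ge c\varphi_{\max}$ on a set of area at least $c$. By Poincar\'e's
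inequality, the mean of $\log\varphi$ over $S$ is at least
$\log\varphi_{\max}-C$. Its mean over any disk of radius $r^2$ is then at least
$\log\varphi_{\max}-C\sqrt n$. On such a disk $\varphi$ oscillates by at most
$C\sqrt r\,\varphi_{\max}$. Therefore $\varphi\ge e^{-C\sqrt n}\varphi_{\max}$
everywhere. The numbers $\tau_i\ell_i=2r\ell_ie^{-\ell_i}$ are values of
$\varphi$, so $|\ell_i-\ell_j|\le C\sqrt n$. With~\eqref{eq:size}, this
proves~(i).

(ii) By~\eqref{eq:green}, for $|z_i|\le4\sqrt r$ we can write
\[
 \varphi=\frac{\kappa_i}{2\pi}\int\log|z_i-y|\,\varphi(y)\,d\sigma_i(y)+\psi_i,
 \qquad\|\nabla\psi_i\|_{C^{1/2}}\le\Lambda\tau .
\]
On $\partial D_i$, the oscillation of the first term is at most $C\kappa_i$ times
that of $\varphi$. So $\varphi=\tau_i\ell_i+O(\Lambda\tau r)$ on $\partial D_i$.
Inserting this in the integral gives~(ii). It also gives, for
$\sqrt r\le|z_i|\le2\sqrt r$,
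\begin{equation}\label{eq:field}
 \nabla\varphi=\tau_i\nabla\log|z_i|+E_i+O(\Lambda\tau r^{1/4}),\qquad
 E_i=2\pi\sum_{j\ne i}\tau_j\nabla_1G(p_i,p_j)+O(\varphi_{\max}),
\end{equation}
where $E_i=\nabla\psi_i(0)$ is a constant vector.

(iii) Write $w=\varphi v$, so that $q(w)=\int\varphi^2|\nabla v|^2$. On $D_i$,
the function $\varphi$ is constant up to a factor $1+O(\Lambda r)$. So the
scale-invariant trace inequality gives
\[
 \int(w-\bar w_i)^2d\sigma_i\le C\int_{D_i}\varphi^2|\nabla v|^2
 +\Lambda r^2\|w\|_{H^1}^2 .
\]
Since $\kappa_i\le C/n$, the left side of (iii) is at least
$\frac12q(w)+n^{-3}\bar w_1^2-\Lambda r^2\|w\|^2_{H^1}$. Next,
$\|v\|_{L^2}^2\le C\bar v_1^2+Cn\int|\nabla v|^2$. By (i) and (ii), this gives
\[
 \|w\|_{L^2}^2\le\Lambda\big(q(w)+\bar w_1^2+r^2\|w\|_{H^1}^2\big).
\]
Finally $\int|\nabla w|^2\le q(w)+C\|w\|^2_{L^2}$, and (iii) follows.

(iv) Let $W$ be the Legendre transform of the cost, so that
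$W(\tau_i^2\ell_i^2)=\kappa_i\tau_i^2\ell_i^2-\pi\tau_i^2$ and
$W'(\tau_i^2\ell_i^2)=\kappa_i$. Equation~\eqref{eq:phi} says that $\varphi$ is a
critical point, with critical value $-F$, of
\[
 \int_S(|\nabla\varphi|^2-V\varphi^2)+\sum_iW\Big(\int\varphi^2d\sigma_i\Big).
\]
Half of the Hessian is
\[
 q(w)+\sum_i\frac{\kappa_i}{\ell_i-1}
 \Big(\int\frac{\varphi\,w}{\tau_i\ell_i}\,d\sigma_i\Big)^2
 \ge\Lambda^{-1}\|w\|_{H^1}^2,
\]
by (ii) and (iii), because $\kappa_i/(\ell_i-1)\ge cn^{-2}$.

When $P$ moves, we transport the unit vectors in parallel. We pull the problem
back by diffeomorphisms that identify the coordinates $z_i$ on $|z_i|\le\sqrt r$
and are the identity outside the disks $|z_i|\le2\sqrt r$. Near $p_i$ their
generator is $\xi=\chi(|z_i|/\sqrt r)\xi_i$, where $\chi$ is a cutoff and
$\xi_i=\dot p_i+O(|z_i|)$ is holomorphic. The $\sigma_i$ are now fixed, and the
coefficients vary at a rate $O(r^{-1/2})$. The Implicit Function Theorem gives a
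smooth family of solutions with $\|\dot\varphi\|_{H^1}\le\Lambda\tau r^{-1/2}$.
They are lowest eigenfunctions, since the lowest eigenvalue is simple. So $\cU$
is open and $|\dot\tau_i|\le r$.

At a critical point, only the variation of the coefficients contributes to
$\dot F$. Thus
\[
 -\dot F=\int_S\big(|\nabla\varphi|^2\dv\xi
 -2\langle\nabla_{\nabla\varphi}\xi,\nabla\varphi\rangle\big)
 +O(\Lambda\tau^2\sqrt r).
\]
The integrand vanishes where $\xi$ is holomorphic, so it is supported in the
annuli of~\eqref{eq:field}. For $\varphi=\tau_i\log|z_i|+E_i\cdot z_i$ and
$\xi=\chi\dot p_i$, the integral over the annulus is
$4\pi\tau_iE_i\cdot\dot p_i$, by the divergence theorem. The other terms
contribute $O(\tau^2)$ for each $i$. Now insert the value of $E_i$.
\end{proof}

The next lemma keeps the necks from colliding.

\begin{lemma}\label{lem:boundary}
If $P\in\cP$ and $\Phi(P)=K$, then $F(P)\ge(1+e^{-C\sqrt n})F_*$.
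\end{lemma}

\begin{proof}
Let $p_1,p_2$ be a closest pair. Their distance is $d\le Cn^2/K$. In the
coordinate $z=z_1$, let $\xi$ be the Euclidean gradient of $\chi(z)|z|$, where
$\chi$ is a fixed cutoff equal to $1$ near $0$. Put $\xi(0)=0$. Since
$\chi|z|+C|z|^2$ is convex,
\[
 (\xi(z)-\xi(z'))\cdot(z-z')\ge-C|z-z'|^2 .
\]
Move all the points along $\xi$ for time $d$. During this motion the derivative
of every $G(p_i,p_j)$ is at least $-C$, and that of $G(p_1,p_2)$ is at least
$c/d$. Hence $\dot\Phi\le-c/d^2+Cn^2/d<0$. Since $1/d\ge cK/n^2$, parts (i) and
(iv) of Proposition~\ref{prop:model} give $\dot F\le-e^{-C\sqrt n}F/d$. So the
path stays in $\cP$, and at its end $F\ge F_*$. The claim follows.
\end{proof}

\subsection{The surface}\label{sec:surface}

For $P\in\cU$, put $\Omega=S\setminus\bigcup_i\{|z_i|<R\tau_i\}$. Let $\varphi_0$
be the function on $\Omega$ that equals $\tau_i\ash(|z_i|/\tau_i)$ for
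$|z_i|\le2r$, equals $\varphi$ outside the disks $|z_i|\le3r$, and is
interpolated by a cutoff in between. Let $h_i$ be the metric $\tau_i^{-2}h$ in
the coordinates $(z_i,t)/\tau_i$. Then $h_i=h_0+O(\tau_i)$ in $C^m$ on bounded
sets.

Let $\varrho=\min(1,\dist(\cdot,P))$. We define $\|w\|_{j,\alpha}$ as the
supremum of the $C^{j,\alpha}$ norms on the sets $\Omega\cap B(x,\varrho(x)/10)$,
each rescaled to unit size. The values of $w$ are not rescaled.

Consider pairs $u=(u^+,u^-)$ close to $u_0=(\varphi_0,-\varphi_0)$ that satisfy
the constraints
\begin{gather}
 u^+-u^-\text{ has no Fourier modes $\pm1$ on each circle }|z_i|=R\tau_i,
 \label{eq:C1}\\
 \int_\Omega(u^++u^-)\mu=0\quad\text{for all }\mu\in\ker L.\label{eq:C2}
\end{gather}
We join the two graphs by the necks $\cN(h_i,u/\tau_i)$, scaled by $\tau_i$. This
gives a closed surface, possibly with creases along $2n$ circles. Let $\cA_P(u)$
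be its area. On $Z$ the area equals the Dirichlet energy of $X$, so the necks are
stationary, and the first variation has the form
\[
 \sum_\pm\int_\Omega\cH(u^\pm)w^\pm+\sum_{i,\pm}\oint J_i^\pm w^\pm\,d\theta .
\]
Here $J_i^\pm$ is the jump of the flux across a crease. It vanishes exactly when
the normal derivatives on the two sides agree. So $u$ is critical under the
constraints if and only if
\begin{equation}\label{eq:EL}
 \cH(u^\pm)=\mu,\qquad J_i^\pm=\pm\lambda_i\cdot\ee,\qquad
 \text{for some }\mu\in\ker L,\ \lambda_i\in\RR^2 .
\end{equation}
The next two propositions are proved in Appendices~\ref{app:sheets}
and~\ref{app:forces}.

\begin{proposition}\label{prop:solve}
For $P\in\cU$ there is a solution $u=u_0+w$ of \eqref{eq:C1}--\eqref{eq:EL}, of
class $C^1$ in $P$, with $\|w\|_{2,\alpha}\le\Lambda\tau r$. Its area $\cA(P)$
satisfies
\[
 \cA(P)=2|S|+F(P)(1+O(\Lambda r)).
\]
\end{proposition}

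\begin{proposition}\label{prop:forces}
At a critical point of $P\mapsto\cA(P)$, we have $\mu=0$ and all $\lambda_i=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $S$ is unstable, and minimize $\cA$ on the compact set $\cP$. The
minimum is at most $2|S|+F_*(1+\Lambda r)$. Since $\Lambda r\ll e^{-C\sqrt n}$,
Lemma~\ref{lem:boundary} shows that it is not attained where $\Phi=K$. Nor is it
attained where $F=2F_*$. So it is a critical point, and $\mu$ and the $\lambda_i$
vanish. The surface is then $C^1$ across the creases, and smooth by elliptic
regularity.

We give the graphs their induced conformal structures and opposite orientations.
These agree with the complex structure of $Z$ on the overlaps. The result is a
closed maxface of genus $2\gamma+n-1$. Its listed properties follow
from~\eqref{eq:size} and Propositions~\ref{prop:model} and~\ref{prop:solve}.

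Now suppose that $S$ is not unstable. Let $\psi>0$ be the first eigenfunction of
$L$. If $L\psi<0$, we foliate a neighborhood of $S$ by the graphs of
$\sigma\psi$. Then $\cH(\sigma\psi)$ has the sign of $-\sigma$. If $L\psi=0$, we
foliate it by the maximal surfaces obtained by moving $S$ with the corresponding
Killing field. Let $X$ be a closed maxface in this neighborhood. The leaves are
spacelike, so $d(\sigma\circ X)\ne0$ at every singular point. Hence the extrema
of $\sigma\circ X$ are regular points, where $X$ is a maximal graph touching a
leaf. In the first case, comparing mean curvatures gives $\sigma\circ X\equiv0$.
In the second, the strong maximum principle shows that $\sigma\circ X$ is
constant. In both cases there is no singular point.
\end{proof}

\section{Singularities}\label{sec:sing}

\subsection{The governing function}

Let $(h',f)$ be at distance $\varepsilon$ from $(h_0,f_0)$, and let $X$ be the map
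of Lemma~\ref{lem:neck}. For small $\varepsilon$ it is an immersion on $|s|\ge1$.
On $|s|\le1$, we choose an $h'$-orthonormal frame close to the coordinate frame.
In this frame, the $z$, $\bar z$ and $t$ components of the null vector $X_\zeta$
are proportional to $(\cG,1/\cG,1)$, where $\cG$ is a function close to
$e^\zeta$. It plays the role of the Gauss map, but it need not be holomorphic.

The vector $\nu=(2\cG,1+|\cG|^2)$ is normal to $X$, and $X_s\times X_\theta$ is a
nonvanishing multiple of $(|\cG|^2-1)\nu$. So the singular set is $\{|\cG|=1\}$.
It is a closed curve $s=s(\theta)$ of nondegenerate singular points. For the
catenoid, the pair $(X,[\nu])$ is an immersion. This is an open condition, so $X$
is a front.

The governing function is the height along the singular curve,
\[
 \Theta(\theta)=t\circ X(s(\theta),\theta).
\]
It is a $C^2$ function of $(h',f)$ with values in $C^2(\mathbb S^1)$, and it is
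equivariant under rotations. The kernel of $dX$ on the curve is spanned by
$\partial_\theta-(t_\theta/t_s)\partial_s$. Its determinant with the tangent
vector of the curve is $\pm\Theta'/t_s$.

By~\cite[Proposition~1.3]{KRSUY}, a nondegenerate singular point of a front is a
cuspidal edge when this determinant is nonzero, and a swallowtail when it has a
simple zero. Thus
\begin{equation}\label{eq:criteria}
 \Theta'\ne0\ \Rightarrow\ \text{cuspidal edge},\qquad
 \Theta'=0,\ \Theta''\ne0\ \Rightarrow\ \text{swallowtail}.
\end{equation}
The velocity of the image curve is parallel to $X_s$, so
\begin{equation}\label{eq:closing}
 z'=\Theta'\,(\ee+O(\varepsilon)).
\end{equation}
Since $\oint z'=0$, the Fourier modes $\pm1$ of $\Theta'$ are
$O(\varepsilon\|\Theta'\|_\infty)$.

\subsection{Derivative of \texorpdfstring{$\Theta$}{Theta}}

Fix a neck of $M_n$ and rescale by its size. In the rest of this section, $\tau$
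stands for $\tau_i$, $A$ for $A_{p_i}$, and $\varepsilon$ for any quantity
$\Lambda r$. The metric is
\[
 h_i=h_0+2\tau tA+O\big(\tau^2(|z|^2+t^2)\big).
\]

\begin{lemma}\label{lem:wA}
The function $w_A=(s\tanh s-\frac14)A(\ee,\ee)$ solves the equations $\cH=0$ and
$J=0$, linearized at the catenoid for the variation $2tA$ of the metric. The
corresponding variation of $\Theta$ is $\frac34A(\ee,\ee)$.
\end{lemma}

\begin{proof}
The map $(z,t)\mapsto(z+\tau tAz,\ t+\frac\tau2A(z,z))$ pulls $h_0$ back to
$h_0+2\tau tA+O(\tau^2)$. It adds $\frac12A(z,z)-s\tanh s\,A(\ee,\ee)$ to the
vertical displacement. So it turns $w_A$ into
\[
 v=\big(\tfrac12\sinh^2s-\tfrac14\big)A(\ee,\ee),
\]
which solves~\eqref{eq:jacobi}. By uniqueness for the Dirichlet problem, $v$ is
also the displacement of the neck with these data. This proves the first claim.

Let $(\delta z,\delta t)$ be the variation of the image of the singular curve. It
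is the same in both coordinate systems, because the unperturbed image is the
origin. By~\eqref{eq:closing}, $\delta z'=\delta t'\,\ee$. Differentiating
$v=\delta t-\re(\bar\ee\,\delta z)$ twice along $s=0$ gives
$\delta t=v+v_{\theta\theta}=\frac34A(\ee,\ee)$.
\end{proof}

Proposition~\ref{prop:solve} only bounds the rescaled correction $w$ by
$\varepsilon$, which is far larger than $\tau w_A$. We now improve this bound in
the modes that matter. Let $\Pi_j$ be the projection to the Fourier modes
$|k|\ge j$.

\begin{lemma}\label{lem:refine}
On $|z|=R$, in $C^{2,\alpha}$, we have $\Pi_1w=O(\tau^{0.8})$ and
$\Pi_2w=\tau w_A+O(\tau\varepsilon)$.
\end{lemma}

\begin{proof}
Let $\rho=|z|$ and $\rho_1=r/\tau\ge\tau^{-0.99}$. On $R\le\rho\le2\rho_1$ we
write the equations $\rho^2\cH=0$ and $J=0$ together as
\[
 \cL_0w+\cQ(w)+\tau\cS+\cR=0 .
\]
Here $\cL_0+\cQ$ is the operator for the flat metric, with linear part $\cL_0$.
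It commutes with rotations, and $D^2\cQ=O(1/\rho)$ in scale-invariant H\"older
norms. The term $\cS=-\cL_0w_A=O(\log\rho)$ is the derivative with respect to the
metric. Since $\operatorname{tr}_gA=0$, the expansion~\eqref{eq:integrand} shows
that the remainder is $\cR=O(\tau\varepsilon+\Lambda\tau^2\rho^2)$.

Let $\|\cdot\|_\beta$ denote scale-invariant H\"older norms with weight
$\rho^{-\beta}$, of class $C^{2,\alpha}$ for functions and of the corresponding
classes for their images under $\cL_0$. Let $0<\beta<j$. We claim that every $v$
of size $\varepsilon$ that satisfies~\eqref{eq:C1} obeys
\begin{equation}\label{eq:agmon}
 \|\Pi_jv\|_\beta\le\Lambda\big(\|\Pi_j\cL_0v\|_\beta+\rho_1^{-\beta}\big).
\end{equation}
Indeed, cutting $v$ off between $\rho_1$ and $2\rho_1$ accounts for the last
term. The quadratic form of $-\cL_0$ is
$\int\coth^2s\,(v_s^2+v_\theta^2)\,ds\,d\theta$ plus boundary terms, which are
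nonnegative by~\eqref{eq:DN}. On the range of $\Pi_j$ it is at least
$j^2\int\coth^2s\,v^2$. Testing with $e^{-2\beta s}\Pi_jv$ therefore gives the
weighted $L^2$ estimate. The cylinder has length $O(n)$, so Schauder estimates,
as in Appendix~\ref{app:sheets}, give~\eqref{eq:agmon}.

Let $w^0$ be the radial part of $w$. Then $\cQ(w^0)$ is radial, so
$\|\Pi_1\cQ(w)\|_\beta\le\varepsilon\|\Pi_1w\|_\beta$. With $j=1$ and $\beta=0.9$,
estimate~\eqref{eq:agmon} gives
\[
 \|\Pi_1w\|_{0.9}\le\Lambda\big(\tau+\tau^2\rho_1^{1.1}+\rho_1^{-0.9}\big)
 \le\tau^{0.8}.
\]
Next, $D\cQ(w^0)$ commutes with $\Pi_2$ and has norm at most $\varepsilon$. The
remainder in the Taylor expansion of $\cQ$ at $w^0$ is $O(\tau^{1.6}\rho^{0.8})$.
We apply~\eqref{eq:agmon} to $w-\tau w_A$, with $j=2$ and $\beta=1.5$:
\[
 \|\Pi_2w-\tau w_A\|_{1.5}\le\Lambda\big(\varepsilon\|\Pi_2w\|_{1.5}+\tau^{1.6}
 +\tau\varepsilon+\tau^2\rho_1^{0.5}+\rho_1^{-1.5}\big).
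\]
The first term is absorbed, up to $\tau\varepsilon$. The others are at most
$\tau\varepsilon$, because $\tau\le r^{100}$.
\end{proof}

\subsection{Nature of singularities}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
The first item was shown above. Let $f$ be the boundary data of the neck, and
$f^0$ its radial part. We expand $\Theta(h_i,f)$ at $(h_0,f^0)$. By equivariance,
$\Theta(h_0,f^0)$ is constant and $D_f\Theta(h_0,f^0)$ commutes with $\Pi_2$. By
Lemma~\ref{lem:refine}, the quadratic remainder is $O(\tau^{1.6})$. Evaluating the
derivatives at $(h_0,f_0)$ instead changes $\Pi_2\Theta$ by
$O(\tau\varepsilon)$. So Lemmas~\ref{lem:wA} and~\ref{lem:refine} give
\[
 \Pi_2\Theta=\tau\big(\tfrac34a_i\cos2\theta+O(\varepsilon)\big)\quad\text{in }C^2 .
\]
By~\eqref{eq:closing}, the modes $\pm1$ of $\Theta$ are $O(\tau\varepsilon)$.
Hence
\[
 \Theta'=\tau\big(-\tfrac32a_i\sin2\theta+O(\Lambda r)\big)\quad\text{in }C^1 .
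\]
Take $\delta=b/2$. Integrating~\eqref{eq:closing} and undoing the scaling
gives~\eqref{eq:astroid}. If $|a_i|\ge e^{-\delta n}$, then $\Theta'$ has exactly
four zeros. They are simple and close to the multiples of $\pi/2$, so the third
item follows from~\eqref{eq:criteria}.

Finally, suppose that the zeros of $A$ are nondegenerate. Then
$|a_i|<e^{-\delta n}$ forces $p_i$ to lie within $Ce^{-\delta n}$ of a zero. The
points are $c/K$ apart, so this happens for at most one point near each zero.
\end{proof}

\appendix

\section{Using the Implicit Function Theorem}\label{sec:ift}

\subsection{The necks}\label{app:neck}

\begin{proof}[Proof of Lemma~\ref{lem:neck}]
For $h_0$, the harmonic map equation is Laplace's equation. So for $h'$ near
$h_0$, any boundary values that are $C^{2,\alpha}$-close to those of $X_0$ extend
to a unique nearby harmonic map $X$ on $Z$. Its Hopf differential
$h'(X_\zeta,X_\zeta)$ lies in the Banach space $\mathcal O$ of holomorphic
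functions of class $C^{1,\alpha}$ on $Z$. The linearization of the Hopf
differential at $X_0$ is
\begin{equation}\label{eq:hopf}
 (\delta z,\delta t)\mapsto
 \tfrac12\big(e^{-\zeta}(\delta z)_\zeta+e^{\zeta}(\delta\bar z)_\zeta\big)
 -(\delta t)_\zeta .
\end{equation}
It has a bounded right inverse $T$. For $H=\sum H_ke^{k\zeta}\in\mathcal O$, put
\[
 TH=\Big(2\ii(\im H_0)e^\zeta,\ -2\re\!\int(H-\ii\im H_0)\,d\zeta\Big),
\]
with the second component normalized to have mean zero on $s=0$.

Next, let $f'\in C^{2,\alpha}(\partial Z)$, and let $v$ solve~\eqref{eq:jacobi}
with boundary values $f'$. We construct a harmonic field $Y(f')$ in the kernel
of~\eqref{eq:hopf} with displacement $v$. In the modes $|k|\le1$ we use
translations, dilations and boosts. For $v=\re(ce^{k\zeta})(k\tanh s-1)$ with
$|k|\ge2$ and $c\in\CC$, we take
\[
 \delta t=0,\qquad
 \delta z=\tfrac12\big((k+1)\bar c\,e^{(k-1)\bar\zeta}-(k-1)c\,e^{(k+1)\zeta}\big).
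\]
Up to a smoothing operator, the boundary values of $Y(f')$ are obtained from $f'$
by classical Fourier multipliers of order zero and shifts of the mode. So $Y$ is
bounded on $C^{2,\alpha}$.

By the Implicit Function Theorem there is $H=H(h',f')$ such that the harmonic map
$X(h',f')$ with the boundary values of $X_0+Y(f')+TH$ is conformal. It is a
maxface, since it is $C^1$-close to $X_0$. Its derivative in $f'$ at $(h_0,0)$ is
$Y$.

It remains to prescribe the boundary as a graph, which we do by overlapping
domains. Let $u(h',f'',f)$ be the pair of maximal graphs over
$\sinh s_0\le|z|\le R$, close to the catenoid, with boundary values $f''$ inside
and $f$ outside. We solve, for $(f',f'')$, the system
\[
 f''=\text{the heights of $X$ over }|z|=\sinh s_0,\qquad
 t\circ X=u(z\circ X)\ \text{ on }\partial Z .
\]
The first equation evaluates $X$ at interior points, and the second does the same
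for $u$. By interior estimates, $X$ and $u$ are as regular there as we wish if
$m$ is large. So the system is of class $C^3$, and its linearization in
$(f',f'')$ is the identity plus a compact operator.

An element of the kernel gives solutions of~\eqref{eq:jacobi} on $Z$ and on
$s_0\le|s|\le s_2$ that agree on $|s|=s_0$ and on $|s|=s_1$. They agree in between
by the maximum principle. So they form a solution on $|s|\le s_2$ with zero
boundary values, which must vanish. Thus the Implicit Function Theorem applies.

On the overlap, $X$ and $u$ are maximal graphs with the same boundary values.
Their difference solves a linear elliptic equation with a small zeroth order
coefficient, so it vanishes. Every step commutes with rotations.
\end{proof}

\subsection{The sheets}\label{app:sheets}

Put $\cF(u)=(\varrho^2\cH(u^\pm),J_i^\pm)$. We measure the first component in
$\|\cdot\|_{0,\alpha}$ and the second in $C^{1,\alpha}(\mathbb S^1)$. Let $\ba$ be
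the coefficient matrix of the catenoid of size $\tau_i$ for $|z_i|\le r/2$, cut
off radially so that $\ba=I$ outside the disks $D_i$. Define
\[
 \cL w=\Big(\varrho^2\big(\dv(\ba\nabla w^\pm)+Vw^\pm\big),\
 \big(\ba\nabla w\cdot z_i-\cD w\big)^\pm\big|_{|z_i|=R\tau_i}\Big),
\]
where the gradient in the second component is Euclidean.

In isothermal coordinates, the area integrand is the smooth function
\begin{equation}\label{eq:integrand}
 e^{2\omega}\Big(\sqrt{1-e^{-2\omega}|du|^2}+\tfrac12Vu^2\Big)
 +O\big(|u||du|^2+|u|^3\big).
\end{equation}
We have $\|\varphi_0\|_{2,\alpha}\le\Lambda\tau$, and the graph of $\varphi_0$ is
uniformly spacelike. So the last term contributes $\Lambda\tau^2$ to $\cF(u_0)$
and $\Lambda\tau$ to its derivative. For $|z_i|\le2r$, the function $\varphi_0$
solves the flat equation, and the terms involving $V$ and $\omega$ contribute at
most $\Lambda\tau r^2$ to $\cF(u_0)$. Outside the disks of radius $3r$, it solves
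$L\varphi=0$, and the nonlinear terms contribute at most $\Lambda\tau^2$. In
between, the two definitions differ by $\Lambda\tau r$, by
Proposition~\ref{prop:model}(ii) and interior estimates. The fluxes are
controlled by Lemma~\ref{lem:neck}, since $h_i=h_0+O(\tau)$. Together with
scaling and $\varrho\ge\tau/\Lambda$, this gives
\begin{equation}\label{eq:errors}
 \|\cF(u_0)\|\le\Lambda\tau r,\qquad\|D\cF(u_0)-\cL\|\le\Lambda\tau,\qquad
 \|D^2\cF(u_0+w)\|\le\Lambda/\tau,
\end{equation}
where the last bound holds for $\|w\|_{2,\alpha}\le\tau\sqrt r$.

\begin{lemma}\label{lem:linear}
The map $(w,\mu,\lambda)\mapsto\cL w-(\varrho^2\mu,\pm\lambda_i\cdot\ee)$, with $w$
subject to \eqref{eq:C1} and \eqref{eq:C2}, is invertible. Its inverse has norm
at most $\Lambda$.
\end{lemma}

\begin{proof}
The problem splits into an even and an odd scalar problem. Each has the quadratic
form
\[
 B(w)=\int_\Omega(\ba\nabla w\cdot\nabla w-Vw^2)+\sum_i\oint w\,\cD w\,d\theta .
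\]
By~\eqref{eq:C1} and~\eqref{eq:DN}, the boundary terms are nonnegative. The domain
$\Omega$ is covered by $Cn^2$ of the balls that define our norms. On each of
them, the root mean square of $w$ is at most $C\sqrt n\|w\|_{H^1}$. In particular
$\int_{D_i\cap\Omega}w^2\le\Lambda r^2\|w\|^2_{H^1}$, so $V$ may be ignored in
$D_i$.

Let $B_i$ be the part of $B$ in $D_i$, without $V$. Write $w=w_1+w_2$, where
$w_1=w$ outside the disks and $w_1$ minimizes $B_i$ in each $D_i$. Then
$B_i(w)=B_i(w_1)+B_i(w_2)$ and $B_i(w_2)\ge\int_{D_i\cap\Omega}|\nabla w_2|^2$.

We compute $B_i(w_1)$ mode by mode. For $k\ne0$, it is $1+O(n\tau^2/r^2)$ times
the energy of the harmonic extension to $D_i$. The lower bound follows from
$\ba\ge I$, by dropping the boundary term. The upper bound follows by testing with
$|z_i|^{|k|}$, or with $|z_i|-R^2\tau_i^2/|z_i|$ in the constrained modes. For
$k=0$, the minimizers are given by the profiles $1$ and $s-\tanh s$. Their
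energies are $0$ in the even case, and
$2\pi\bar w_i^2/(\ell_i-1+O(\tau^2/r^2))$ in the odd case.

Let $\tilde w\in H^1(S)$ be equal to $w$ outside the disks and harmonic inside
them. The norms $\|w\|_{H^1}^2$ and $\|\tilde w\|^2_{H^1}+\sum B_i(w_2)$ are
equivalent up to a factor $\Lambda$. Up to a form of norm $\Lambda r$, we have
found
\[
 B(w)=\int_S(|\nabla\tilde w|^2-V\tilde w^2)+\sum_iB_i(w_2)
 +\begin{cases}0,&\text{even case},\\
 \sum_i\frac{2\pi}{\ell_i-1}\bar w_i^2,&\text{odd case}.\end{cases}
\]
We have $2\pi/(\ell_i-1)\ge\kappa_i+n^{-3}$. So by
Proposition~\ref{prop:model}(iii), the odd form is coercive with constant
$\Lambda^{-1}$.

In the even case, consider the symmetric form on $H^1(S)\times\ker L$ given by
\[
 \int_S(\nabla w\cdot\nabla w'-Vww'+w\mu'+w'\mu).
\]
It is invertible and does not depend on $n$. Up to an error $\Lambda r$, it splits
into its restriction to the pairs with $w$ harmonic in the disks, and the
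Dirichlet form on $\bigoplus H^1_0(D_i)$. So this restriction is uniformly
invertible. Hence the even problem, with its multiplier $\mu$ and
constraint~\eqref{eq:C2}, is invertible with bound $\Lambda$.

Data of H\"older norm $1$ define a functional of norm at most $Cn^{5/2}$ on
$H^1$. So there is a unique weak solution, and $\|w\|_{H^1}+\|\mu\|\le\Lambda$.
Testing with a cutoff times $\ee$ bounds $\lambda_i$. Local Schauder estimates
now give $\|w\|_{2,\alpha}\le\Lambda$. At a boundary circle we apply them after
extending $w$ inwards as a solution of~\eqref{eq:jacobi}. This turns the boundary
condition into a transmission problem with a prescribed jump of the conormal
derivative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solve}]
The pair $u_0$ satisfies the constraints. By~\eqref{eq:errors} and
Lemma~\ref{lem:linear}, the contraction principle gives a unique solution with
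$\|w\|_{2,\alpha}\le\tau\sqrt r$, and in fact $\|w\|_{2,\alpha}\le\Lambda\tau r$.
After pulling back to a fixed domain, the Implicit Function Theorem shows that it
is $C^1$ in $P$. The first variation formula gives
$\cA_P(u)=\cA_P(u_0)+O(\Lambda\tau^2r^2)$.

We compute $\cA_P(u_0)$ up to errors $O(\Lambda\tau^2r)$,
using~\eqref{eq:integrand}. Outside the disks $|z_i|\le3r$, the area of each sheet
exceeds that of its base by
\[
 -\frac12\int(|\nabla\varphi|^2-V\varphi^2)
 =\pi\sum_i\tau_i^2\log\frac{6r}{\tau_i},
\]
by Green's formula and Proposition~\ref{prop:model}(ii). Over the $i$-th disk, the
excess is that of the catenoid,
\[
 2\pi\int_0^{3r}\Big(\frac{\rho}{\sqrt{\rho^2+\tau_i^2}}-1\Big)\rho\,d\rho
 =\frac\pi2\tau_i^2-\pi\tau_i^2\log\frac{6r}{\tau_i}+O(\tau^4/r^2).
\]
The logarithms cancel, and the two sheets together give $2|S|+\pi\sum\tau_i^2$.
\end{proof}

\subsection{The forces}\label{app:forces}

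\begin{proof}[Proof of Proposition~\ref{prop:forces}]
Consider a deformation of the surface in which the creases may move, with
velocity $(\dot z,\dot t)$. Let $I$ be the area integrand and $\mathbf n$ the
outer normal of the base of a piece. That piece contributes the boundary term
\[
 (I_{du}\cdot\mathbf n)(\dot t-\nabla u\cdot\dot z)+I\,\dot z\cdot\mathbf n .
\]
The gradients on the two sides of a crease differ by a multiple of $\mathbf n$.
Along the segment joining them, the derivative of the boundary term is
$\dot t-\nabla u\cdot\dot z$ times the derivative of $I_{du}\cdot\mathbf n$, which
has a fixed sign. So by~\eqref{eq:EL}, the derivative of the area is
\begin{equation}\label{eq:first}
 \sum_\pm\int_\Omega\mu\,\dot u^\pm
 +\sum_{i,\pm}\oint\pm(\lambda_i\cdot\ee)(\dot t-Q_i^\pm\cdot\dot z)\,d\theta .
\end{equation}
Here $Q_i^\pm$ is a convex combination of the two gradients, so
$Q_i^\pm=\pm\ee/\cosh s_2+O(\Lambda r)$. Put $|\lambda|=\max|\lambda_i|$.

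First move the surface by a Killing field with normal component $\mu$. Since $S$
is rigid, there is one of size at most $C\|\mu\|$ in $C^1$. The area does not
change, and $\dot u^\pm=\mu+O(\|\mu\|(|u^\pm|+|\nabla u^\pm|))$. The error has
$L^1$ norm at most $\Lambda\tau\|\mu\|$. Hence~\eqref{eq:first} gives
$\|\mu\|\le Cn|\lambda|$.

Next move $P$ with speeds at most $1$, and parametrize the creases by $\arg z_i$.
Differentiating~\eqref{eq:C2} shows that the first term of~\eqref{eq:first} is a
boundary term of size $\Lambda\tau^2\|\mu\|$. By~\eqref{eq:C1}, the terms with
$\dot t$ add up to zero. By Proposition~\ref{prop:model}(iv),
$\dot z=\dot p_i+O(r)$. Therefore
\[
 \dot\cA=-\frac{2\pi}{\cosh s_2}\sum_i\lambda_i\cdot\dot p_i+O(\Lambda r|\lambda|).
\]
If $\lambda\ne0$, the choice $\dot p_i=\lambda_i/|\lambda|$ gives $\dot\cA<0$. So
at a critical point $\lambda=0$, and then $\mu=0$.
\end{proof}

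\end{document}
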